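\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{constr}{Construction}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\let\vn=\varnothing
\let\sm=\smallsetminus

\begin{document}

\title[Minimum degree in simplicial complexes: a short proof]
{Minimum degree in simplicial complexes: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\ge m\ge 1$ be integers. Reiher and Sch\"ulke proved that a simplicial
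complex on $n$ vertices whose minimum degree exceeds $2^d-m$ has more than
$\frac{2^{d+1}-m}{d+1}\,n$ edges, and that this constant is optimal.
We give a short proof for the whole range of $d$ and $m$. It rests on one
application of the Kruskal--Katona theorem and one rule for moving weight
between vertices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By a \emph{simplicial complex} we mean a non-empty finite family $\cS$ of finite
sets, called \emph{edges}, such that all subsets of an edge are edges as well.
The elements of the edges are the \emph{vertices}, and they form the set $V(\cS)$.
We write $\deg_\cS(x)$ for the number of edges through~$x$ and $\delta(\cS)$ for
the least degree of a vertex, with $\delta(\{\vn\})=\infty$.
For an integer $s\ge 0$, the quantity $\alpha(s)$ is the greatest real number for
which the implication
\[
\delta(\cS)>s \quad\Longrightarrow\quad |\cS|>\alpha(s)\,|V(\cS)|
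\]
is valid for all simplicial complexes $\cS$.

This function comes from the theory of traces of set systems, which is surveyed
in~\cite{LMR:25}. Most of its known values lie just below powers of two.
Frankl~\cite{F:83} found $\alpha(2^d-1)$, Watanabe and Frankl~\cite{WF:94} found
$\alpha(2^d-2)$, and Piga and Sch\"ulke~\cite{PS:21} determined $\alpha(2^d-m)$
for $4m\le d+1$. The following theorem of Reiher and Sch\"ulke~\cite{RS:25}
extends these formulae. For $d\ge 49$ it was proved independently by Li, Ma, and
Rong~\cite{LMR:24}.

\begin{theorem}[Reiher and Sch\"ulke]\label{thm:main}
All integers $d\ge m\ge 1$ satisfy $\alpha(2^d-m)=\frac{2^{d+1}-m}{d+1}$.
\end{theorem}

A construction in~\cite{PS:21} shows that the formula fails for $m=d+1$.
Our aim is a short proof of Theorem~\ref{thm:main}. The only result we use
without proof is the Kruskal--Katona theorem.

\subsection*{Overview}
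Section~\ref{sec:upper} recalls the standard construction for the upper bound.
For the lower bound we follow Frankl~\cite{F:83} and divide every edge evenly among
its vertices. This is set up in Section~\ref{sec:prelim}, where we also settle the
case $d=m=3$. In Section~\ref{sec:local} we show that only vertices with exactly $d$
neighbours, called light, can receive too little, and that they lack at
most~$\frac12$. The global part, in Section~\ref{sec:clusters}, uses the framework
of Piga and Sch\"ulke~\cite{PS:21}: one chooses a maximal family of disjoint
neighbourhoods of light vertices, called clusters, and lets the clusters support
the light vertices outside them.

Both earlier proofs for $m\le d$ leave this framework and study how such
neighbourhoods can overlap. In~\cite{RS:25} this is done by induction on a stronger
statement about several set systems and an auxiliary function, together with local
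estimates that keep track of the edges of size~$d$. We replace all of this by two
observations. First, a vertex that supports a light vertex lies in $d-1$ triples
leaving its own cluster, so it can afford to pay the full amount~$\frac12$
(Claim~\ref{cl:outer}). Second, the sets missing from a cluster are made up for by
the edges leaving it, even if these are credited with at most $2$ per vertex
(Claim~\ref{cl:sum}). Thus we only have to look at leaving edges with at most four
vertices, and overlaps need no analysis.

\section{Upper bounds}\label{sec:upper}

Throughout, we fix integers $d\ge m\ge 1$, write $\cP(X)$ for the power set of $X$,
and put
\[
T=\frac{2^{d+1}-m}{d+1}\,.
\]

\begin{constr}\label{constr}
Delete the $m-1$ largest sets from $\cP([d+1])$, breaking ties arbitrarily. What
remains is a simplicial complex with $2^{d+1}-m$ non-empty edges in which every
element of $[d+1]$ has degree at least $2^d-m+1$.
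\end{constr}

A union $\cS$ of vertex-disjoint copies of this complex satisfies
$\delta(\cS)>2^d-m$ and $|\cS|=T|V(\cS)|+1$. Since we may take arbitrarily many
copies, no constant larger than $T$ is admissible in the definition of
$\alpha(2^d-m)$. It remains to prove that $T$ is admissible. So from now on $\cS$
denotes a simplicial complex with vertex set $V$ and
\[
\delta(\cS)\ge 2^d-m+1\,,
\]
and our goal is the inequality
\begin{equation}\label{eq:goal}
|\cS|-1\ge T|V|\,.
\end{equation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Weights}
The \emph{weight} of a vertex $x\in V$ is $k(x)=\sum_{x\in F\in\cS}\frac1{|F|}$.
Every non-empty edge contributes $1$ to the sum of all weights, whence
\begin{equation}\label{eq:total}
\sum_{x\in V}k(x)=|\cS|-1\,.
\end{equation}
For a family $\cA$ of sets we put $w(\cA)=\sum_{F\in\cA}\frac1{|F|+1}$.
Then $k(x)=w(\cL_x)$, where the \emph{link}
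$\cL_x=\{F\sm\{x\}\colon x\in F\in\cS\}$ is a simplicial complex with
$\deg_\cS(x)$ edges. We note that
\begin{equation}\label{eq:cube}
w(\cP([d]))=\sum_{i=0}^d\frac1{i+1}\binom di=\frac{2^{d+1}-1}{d+1}
=T+\frac{m-1}{d+1}\,.
\end{equation}

The vertices of $\cL_x$ are the \emph{neighbours} of $x$, and $N[x]$ consists of
$x$ and its neighbours. Because of $2^d-m+1>2^{d-1}$, every vertex has at least $d$
neighbours. It is \emph{light} if it has exactly $d$ of them, and \emph{heavy}
otherwise.

\subsection{The Kruskal--Katona theorem}
In the \emph{colexicographic order} a finite set $A\subseteq\NN$ precedes another
one $B$ if $\max(A\,\triangle\,B)\in B$. In particular, the subsets of $[d]$ come
before all other sets. We need the theorem of Kruskal~\cite{Kr:63} and
Katona~\cite{Ka:68} in the following standard form.

\begin{theorem}\label{thm:KK}
Suppose that a simplicial complex has $a_i$ edges of size $i$ for every $i\ge 0$.
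Then the family comprising, for every $i$, the colexicographically first $a_i$
subsets of $\NN$ of size~$i$ is a simplicial complex as well.
\end{theorem}

\subsection{A special case}
The argument in Section~\ref{sec:clusters} requires $d\ge 4$, so we treat
Watanabe's result $\alpha(5)=\frac{13}4$ from~\cite{W:91} separately. Here we divide
triples unevenly, as is done for other small cases in~\cite{LMR:24,PS:21}.

\begin{lemma}\label{lem:33}
If $d=m=3$, then~\eqref{eq:goal} holds.
\end{lemma}

\begin{proof}
We have $\delta(\cS)\ge 6$ and $T=\frac{13}4$. Call a vertex \emph{poor} if it has
exactly three neighbours and lies in exactly two triples of $\cS$. These two triples
then intersect in a pair. So a poor vertex of a triple $F\in\cS$ belongs to exactly
one of the pairs that $F$ shares with other triples of $\cS$. As $F$ cannot be
partitioned into pairs, at most two of its vertices are poor.

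Let every singleton of $\cS$ give $1$ to its vertex, let every pair give $\frac12$
to both vertices, and let every triple give $\frac38$ to each poor vertex in it and
$\frac14$ to each of its other vertices. No edge gives away more than $1$, so it
suffices to check that every vertex receives at least~$\frac{13}4$.
A vertex with five or more neighbours receives at least $1+\frac52$. A vertex with
four neighbours lies in a triple and receives at least $1+\frac42+\frac14$.
A vertex with three neighbours is poor or lies in three triples, and in both cases
it receives $1+\frac32+\frac34$.
\end{proof}

\section{A local lemma}\label{sec:local}

For $m\ge 3$ the next statement is~\cite[Lemma~4.2(a)]{RS:25}, where it is obtained
by induction from a weighted Kruskal--Katona theorem for generalised complexes.
We prove it directly. The comparison of $3r$ with $d+1$ at the end is taken from
the proof of~\cite[Fact~3.3]{RS:25}.

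\begin{lemma}\label{lem:local}
Every simplicial complex $\cA$ with at least $d+1$ vertices and at least $2^d-m+1$
edges satisfies $w(\cA)\ge T$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:KK} we may assume that the edges of each size form an initial
segment of the colexicographic order on the sets of that size. Consider the
families
\[
\cE=\cA\sm\cP([d]) \quad\text{and}\quad \cN=\cP([d])\sm\cA\,.
\]
The hypotheses yield $\{d+1\}\in\cE$ and $|\cN|-m\le|\cE|-1$. Moreover, we have
$|E|<|F|$ for all $E\in\cE$ and $F\in\cN$. Otherwise $E$ would have a subset
$E'\not\subseteq[d]$ of size $|F|$, and since $F$ precedes the edge $E'$, it
would be an edge too.

Let $\cN'$ consist of the $m$ largest sets in $\cN$, or of all of them if
$|\cN|<m$. The sets in $\cN\sm\cN'$ can be matched to distinct sets in $\cE$ other
than $\{d+1\}$, and these are smaller. Hence $w(\cE)\ge\frac12+w(\cN\sm\cN')$,
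and~\eqref{eq:cube} gives
\[
w(\cA)=w(\cP([d]))+w(\cE)-w(\cN)\ge T+\frac{m-1}{d+1}+\frac12-w(\cN')\,.
\]
It therefore suffices to show
\begin{equation}\label{eq:loss}
w(\cN')\le\frac{m-1}{d+1}+\frac12\,.
\end{equation}

We may suppose $\cN'\ne\vn$. Let $d-r$ be the least size of a set in $\cN'$.
As $\cN'$ is closed under taking supersets within $[d]$, we have $[d]\in\cN'$ and
$2^r\le|\cN'|\le m\le d$. Since $3r\le 2^r+1$ for $r\ne2$, it follows that
$3r\le d+1$ or $(d,m,r)=(4,4,2)$. In the former case every $F\in\cN'$ satisfies
$|F|+1\ge\frac23(d+1)$, so that
\[
w(\cN')\le\frac1{d+1}+\frac{3(m-1)}{2(d+1)}=\frac{m-1}{d+1}+\frac{m+1}{2(d+1)}\,.
\]
In the latter case $w(\cN')=\frac13+\frac24+\frac15<\frac35+\frac12$.
Either way,~\eqref{eq:loss} holds.
\end{proof}

\begin{cor}\label{cor:weights}
Heavy vertices have weight at least $T$, and light vertices have weight at
least $T-\frac12$.
\end{cor}

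\begin{proof}
If $x$ is heavy, apply Lemma~\ref{lem:local} to $\cL_x$. If $x$ is light, first
add a new singleton to $\cL_x$, which raises $w(\cL_x)$ by $\frac12$.
\end{proof}

\section{Clusters}\label{sec:clusters}

We come to the main case.

\begin{theorem}\label{thm:big}
If $d\ge 4$, then~\eqref{eq:goal} holds.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:big}]
By Section~\ref{sec:upper} we only need~\eqref{eq:goal}, and in view of
Lemma~\ref{lem:33} and Theorem~\ref{thm:big} we may suppose $m\le 2$. The link of
a light vertex is then the power set of a $d$-set, except that for $m=2$ the
$d$-set itself may be absent. So by~\eqref{eq:cube} and
Corollary~\ref{cor:weights} all vertices have weight at least $T$,
and~\eqref{eq:total} finishes the proof.
\end{proof}

To prove Theorem~\ref{thm:big}, let $d\ge 4$. Choose a maximal family of pairwise
disjoint sets of the form $N[x]$ with $x$ light. We call them \emph{clusters} and
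denote their union by $U$. By maximality, every light vertex $u\notin U$ has a
neighbour in $U$. We select one such neighbour~$p(u)$ and apply the following rule.
\[
\text{\emph{Every light vertex $u\notin U$ takes weight $\tfrac12$ from $p(u)$.}}
\]
Let $k'$ be the resulting weight function. The total weight has not changed, and
Corollary~\ref{cor:weights} shows $k'(u)\ge T$ for all $u\in V\sm U$. So
by~\eqref{eq:total} it is enough to prove that every cluster~$K$ satisfies
\begin{equation}\label{eq:cluster}
\sum_{y\in K}k'(y)\ge T|K|=2^{d+1}-m\,.
\end{equation}

Fix a cluster $K=N[x]$, and call an edge of $\cS$ \emph{outer} if it is not a
subset of $K$. For $y\in K$, let $b(y)$ be the sum of $\frac1{|F|}$ over all outer
edges $F$ through $y$ other than the pairs $\{u,y\}$ with $p(u)=y$. The omitted
terms are exactly what $y$ has paid, so
\begin{equation}\label{eq:split}
k'(y)=b(y)+\sum_{y\in F\in\cS\cap\cP(K)}\frac1{|F|}\,.
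\end{equation}
We bound $b(y)$ by means of the function $\varphi$ given by
\[
\varphi(1)=\tfrac12\,,\qquad \varphi(2)=\tfrac56\,,\qquad\text{and}\qquad
\varphi(e)=\min\bigl\{\tfrac e3,2\bigr\}\ \text{ for } e\ge3\,.
\]
Note that $\min\{\frac e3,2\}\le\varphi(e)\le\max\{\frac e3,1\}$ for all $e\ge 1$.

\begin{claim}\label{cl:outer}
If $y\in K$ lies in at least $e$ outer edges, where $1\le e\le d-1$, then
$b(y)\ge\varphi(e)$.
\end{claim}

\begin{proof}
Suppose first that $y=p(u)$ for some $u$. Each of the $d-1$ triples
$\{u,y,v\}\subseteq N[u]$ is an edge. Otherwise none of its $2^{d-2}\ge d\ge m$
supersets in $N[u]$ would be an edge, and we would have $\deg_\cS(u)\le 2^d-m$.
These triples are outer, because $u\notin K$. Thus
$b(y)\ge\frac{d-1}3\ge\varphi(e)$.

Now suppose that $y$ pays nothing, so that all outer edges through $y$ count
towards~$b(y)$. Let $t\ge e$ be their number, and let $q$ of them be quadruples.
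Each of these $t$ edges has a vertex $v\notin K$, and all its subsets containing
$y$ and $v$ are again outer edges. In particular, one of the $t$ edges is a pair,
and if $q\le1$, then none of them has more than four vertices.

If $q=0$, we get $b(y)\ge\frac12+\frac{t-1}3\ge\varphi(e)$. If $q=1$, then $t\ge4$
and $b(y)\ge\frac12+\frac14+\frac{t-2}3>\frac t3\ge\varphi(e)$. If $q\ge2$, take
two of the quadruples. Each contains at least two outer triples through~$y$, and
they have at most one triple in common. Hence
$b(y)\ge\frac12+\frac33+\frac24=2\ge\varphi(e)$.
\end{proof}

As in~\cite{PS:21}, we describe the sets missing from $K$ by their complements. Put
\[
\cM=\{K\sm F\colon F\subseteq K\text{ and }F\notin\cS\}
\quad\text{and}\quad j=|\cM|-m+1\,.
\]
The family $\cM$ is closed under taking subsets. The cluster contains
$2^{d+1}-1-|\cM|=2^{d+1}-m-j$ non-empty edges, so summing~\eqref{eq:split} yields
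\begin{equation}\label{eq:balance}
\sum_{y\in K}k'(y)=2^{d+1}-m-j+\sum_{y\in K}b(y)\,.
\end{equation}
The degree condition turns missing sets into outer edges, a fact also exploited
in~\cite{LMR:24,PS:21}. Precisely, of the $2^d$ subsets of $K$ containing a given
vertex $y\in K$, exactly $|\cM|-\deg_\cM(y)=m-1+j-\deg_\cM(y)$ fail to be edges.
Therefore
\begin{equation}\label{eq:outer}
\text{every $y\in K$ lies in at least $j-\deg_\cM(y)$ outer edges.}
\end{equation}

\begin{claim}\label{cl:sum}
We have $\sum_{y\in K}b(y)\ge j$.
\end{claim}

\begin{proof}
As $b$ is nonnegative, we may assume $j\ge1$, and then $\vn\in\cM$. The vertex $x$
lies in no outer edge, so~\eqref{eq:outer} gives $\deg_\cM(x)\ge j$. Thus the
family $\cM'=\{B\in\cM\colon x\notin B\}$ has at most $m-1\le d-1$ members.
Deleting $x$ maps $\cM\sm\cM'$ injectively into $\cM'$, whence
\[
j\le\deg_\cM(x)\le d-1
\qquad\text{and}\qquad
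\deg_\cM(y)\le2\deg_{\cM'}(y)\ \text{ for all } y\in K\sm\{x\}\,.
\]
Partition $K\sm\{x\}$ into the set $Y$ of vertices $y$ with $\{y\}\in\cM$ and the
set $Z$ of vertices lying in no member of $\cM$, and let $z=|Z|$. The family $\cM'$
contains $\vn$ and $d-z$ singletons, which leaves room for at most $z-2$ further
sets. Consequently $z\ge2$, and every $y\in Y$ satisfies
$\deg_\cM(y)\le2(z-1)$. By~\eqref{eq:outer},
\begin{itemize}
\item each of the $z$ vertices in $Z$ lies in at least $j$ outer edges,
\item and each of the $d-z$ vertices in $Y$ lies in at least $j-2z+2$ outer edges.
\end{itemize}
It remains to insert these bounds into Claim~\ref{cl:outer}.

\smallskip

{\it First case: $j>2z$.}
All $d$ vertices in $Y\cup Z$ lie in at least three outer edges. Together they
contribute at least $d\,\varphi(3)=d>j$.

\smallskip

{\it Second case: $j\le2z$ and $z\ge3$.}
The vertices in $Z$ contribute at least
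$z\,\varphi(j)\ge\min\{\frac{zj}3,2z\}\ge j$.

\smallskip

{\it Third case: $j\le4$ and $z=2$.}
Here $|Y|=d-2\ge2$, so for $j=1$, $3$, and $4$ our sum is at least
\[
2\varphi(1)=1\,,\qquad 2\varphi(3)+2\varphi(1)=3\,,\qquad\text{and}\qquad
2\varphi(4)+2\varphi(2)=\tfrac{13}3\,,
\]
respectively. For $j=2$ the family $\cM$ has $m+1\le d+1$ members, among them $\vn$
and the $d-1$ singletons from $Y\cup\{x\}$. So it has at most one further member,
which must be a pair containing $x$. Hence some $y\in Y$ has $\deg_\cM(y)=1$ and,
by~\eqref{eq:outer}, lies in an outer edge. The sum is then at least
$2\varphi(2)+\varphi(1)=\frac{13}6$.
\end{proof}

Claim~\ref{cl:sum} and~\eqref{eq:balance} imply~\eqref{eq:cluster}. This proves
Theorem~\ref{thm:big}, and with it Theorem~\ref{thm:main}.

\end{document}
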